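\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cyl}{\mathcal{C}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A direct analysis of the normal operator\\ of the spindle transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Webber and Holman \cite{WH} on the cylinder
transform, which is the spindle transform of Compton scattering tomography written in
another radial coordinate. The theorem places the normal operator in the class
$I^{-2,0}(\Delta\cup\widetilde{\Delta},\Lambda)$, where $\widetilde{\Delta}$ and $\Lambda$
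describe a reflection artefact and a rotation artefact. The original proof rests on
Marhuenda's composition theorem for Fourier integral operators with blowdown
singularities. We use no composition theorem. One change of variables writes the kernel
exactly as that of a pseudodifferential operator with a singular symbol, and the class is
then read off from its definition. We also show that the usual cutoff in the data, which
is not displayed in \cite{WH}, is necessary for the weight used there.
\end{abstract}

\section{Introduction}
Compton scattering tomography seeks the electron density of an object from energy resolved
measurements of scattered photons. The energy lost by a photon fixes the angle through
which it was deflected. For a monochromatic point source and a point detector, the possible
scattering sites therefore lie on a spindle, the surface swept out by a circular arc as it
turns about the line from source to detector.

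In \cite{WL}, Webber and Lionheart place the source and detector at antipodal points
$\pm\theta$ of the unit sphere. They introduce the spindle transform $\mathcal{S}$, which
integrates over the resulting surfaces, and recover from it the even part of a density
supported in a hollow ball.

In \cite{WH}, Webber and Holman straighten the spindles into cylinders by a radial
diffeomorphism, which turns $\mathcal{S}$ into a weighted cylinder transform $\Cyl$. Their
main result \cite[Theorem 3]{WH} describes the singularities of the two projections of the
canonical relation of $\Cyl$, and places the normal operator in the paired Lagrangian class
$I^{-2,0}(\Delta\cup\widetilde{\Delta},\Lambda)$. They compute two $6\times6$ Jacobians,
their kernels and a set of Poisson brackets, and then invoke a composition theorem of
Marhuenda \cite[Theorem 1.2]{Mar}, as Felea, Gaburro and Nolan \cite{FGN} had done in radar
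imaging. All of the analysis is contained in that theorem. We know of no other proof.

Here we compute the kernel instead. Let $P_\theta$ be the orthogonal projection onto
$\theta^\perp$. The phase of the normal operator is
\[
\sigma\left(|P_\theta x|^2-|P_\theta y|^2\right)=(x-y)\cdot\xi,\qquad
\xi=\sigma P_\theta(x+y),
\]
and the map $(\sigma,\theta)\mapsto\xi$ is a system of spherical coordinates about the axis
$x+y$. In the unweighted case this gives the kernel
\begin{equation}\label{weyl}
\frac{1}{\pi}\int_{\R^3}\frac{e^{i(x-y)\cdot\xi}}{|\xi|\,|(x+y)\times\xi|}\dd\xi .
\end{equation}
The two factors in the denominator account for the two orders of the class. The vanishing
of the Jacobian of spherical coordinates on the axis accounts for the blowdown.

Taking the coefficient of $x-y$ in a phase as the new frequency variable is Kuranishi's
trick \cite[Section 2.1]{FIO}. The description of paired Lagrangian distributions by
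singular symbols is due to Guillemin and Uhlmann \cite{GU}, following Melrose and Uhlmann
\cite{MU}, and Lemma \ref{model} below is an elementary instance of it. Normal operators of
restricted X-ray transforms are studied from this point of view in \cite{GrU,FLU}. Our
contribution is the observation that for $\Cyl$ the substitution is exact, and leads
straight to the model form of \cite{GU}.

In section \ref{cylsection} we define $\Cyl$ and write down its canonical relation. In
section \ref{normalsection} we prove two short lemmas and then the theorem of Webber and
Holman (Theorem \ref{main}), for an arbitrary weight. No result of \cite{WH} or \cite{Mar}
is used.

Our statement differs from the printed one in two respects. The singular set is said in
\cite{WH} to have dimension 1, where codimension 1 is meant. Also, we display the cutoff
$\chi$ which makes the product of $\Cyl^*$ and $\Cyl$ well defined, as is done in later work
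such as \cite{WHQ}. In section \ref{cutoffsection}, which is not needed for the proof, we
show that the statement would be false without $\chi$ for the weight of \cite{WH}.

\section{The microlocal structure of $\Cyl$ and its normal operator}
First we fix some notation. Let $0<\alpha_1<\alpha_2$, and let
\[
X=\{x\in\R^3:\alpha_1<|x|<\alpha_2\},\qquad Y=(0,1)\times S^2 .
\]
For $\theta\in S^2$ we have $P_\theta x=x-(x\cdot\theta)\theta$, and we identify
$T^*_\theta S^2$ with $\theta^\perp$. Surface measure on $S^2$ is denoted by
$\mathrm{d}\Omega$. Given an orthonormal basis of $\R^3$, we split vectors as
$\xi=(\xi',\xi_3)\in\R^2\times\R$.

\subsection{The cylinder transform and its canonical relation}\label{cylsection}
Let $w(x,\theta)$ be a real weight, smooth on the part of $X\times S^2$ where
$P_\theta x\neq0$. For $f\in C_0^\infty(X)$ and $(s,\theta)\in Y$, the cylinder transform
$\Cyl=\Cyl_w$ is
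\begin{equation}\label{cyl}
\begin{split}
\Cyl_wf(s,\theta)&=\int_X\delta\left(s-|P_\theta x|^2\right)w(x,\theta)f(x)\dd x\\
&=\frac12\int_\R\int_{S^1}(wf)\left(\sqrt{s}\,\omega+\mu\theta\right)\dd\omega\dd\mu ,
\end{split}
\end{equation}
where $S^1$ is the unit circle of $\theta^\perp$.

The spindles are the level sets of $h=4|P_\theta v|^2/(1-|v|^2)^2$ in $|v|<1$, and the
substitution $x=2v/(1-|v|^2)$ of \cite{WH} gives $h=|P_\theta x|^2$. The weight in
\cite{WH} is $w=|\nabla_vh|^{-1}$, although the exponent is $-1/2$ in the displayed
definition of $\Cyl$ there. By the chain rule $|\nabla_vh|$ is comparable to
$|P_\theta x|$. So either weight is of the kind we allow, and either blows up on the axis
of the cylinder.

The kernel of $\Cyl$ is $(2\pi)^{-1}\int e^{i\phi}w\dd\sigma$, with
$\phi=\sigma(s-|P_\theta x|^2)$. Setting $\partial_\sigma\phi=0$ and computing
$\mathrm{d}_s\phi$, $\mathrm{d}_\theta\phi$ and $-\mathrm{d}_x\phi$, we see that the
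canonical relation $C$ is parametrized by the $(x,\theta,\sigma)$ with $0<|P_\theta x|<1$
and $\sigma\neq0$. Its left and right projections are
\begin{equation}\label{proj}
\pi_L=\left(|P_\theta x|^2,\ \theta;\ \sigma,\ 2\sigma(x\cdot\theta)P_\theta x\right),
\qquad \pi_R=\left(x;\ 2\sigma P_\theta x\right).
\end{equation}

\subsection{The normal operator as a paired Lagrangian operator}\label{normalsection}
We recall the terms which appear in the theorem.

\begin{definition}
A map between manifolds of equal dimension has a \emph{blowdown singularity of order 1}
along a hypersurface $\Sigma$ if its Jacobian determinant vanishes exactly on $\Sigma$ and
to first order, and the kernel of its differential there is a line tangent to $\Sigma$.
\end{definition}

\begin{definition}
A submanifold $\Gamma$ of a cotangent bundle is \emph{involutive} if it is locally the zero
set of functions $p_j$ with independent differentials and vanishing Poisson brackets. It is
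\emph{nonradial} if the field $\sum\xi_i\partial_{\xi_i}$ is nowhere in the span of the
Hamiltonian fields $H_{p_j}$. Its \emph{flowout} is the set of pairs of points of $\Gamma$
which can be joined by flowing along the $H_{p_j}$.
\end{definition}

We need the classes of \cite{GU} only for operators in three dimensions and intersections
of codimension 2. The model pair is the diagonal and the flowout of $\{\xi'=0\}$. In the
coordinates $u=x-y$, $z=x+y$ on $\R^3\times\R^3$, these correspond to the conormal bundles
\[
\Lambda_0=N^*\{u=0\},\qquad\Lambda_1=N^*\{u_3=0\}.
\]

\begin{definition}\label{Ipl}
A distribution belongs to $I^{p,l}(\Lambda_0,\Lambda_1)$ if, locally and up to a smooth
function, it equals
\begin{equation}\label{GUform}
\int e^{i\left((u'-t)\cdot\xi'+u_3\xi_3+t\cdot\eta\right)}\,b(u,z,t,\xi,\eta)
\dd\eta\dd\xi\dd t ,
\end{equation}
where $\xi\in\R^3$, $t,\eta\in\R^2$, and $b$ is smooth, has compact support in $t$, and
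satisfies
\begin{equation}\label{symbol}
\left|\partial_{u,z,t}^\gamma\partial_\xi^\alpha\partial_\eta^\beta b\right|
\lesssim(1+|\xi|)^{p+1-|\alpha|}(1+|\eta|)^{l-1-|\beta|}
\end{equation}
for all multi-indices, locally uniformly in $(u,z)$.
\end{definition}

The normalization is the standard one, for which the order is $p+l$ on
$\Lambda_0\setminus\Lambda_1$ and $p$ on $\Lambda_1\setminus\Lambda_0$. For other cleanly
intersecting pairs the class is defined by locally finite sums, after transport from the
model by Fourier integral operators of order zero (see \cite{GU}, or
\cite[Section 3]{FG}). The only transport that we need is a change of coordinates on
$X\times X$. An operator belongs to a class when its kernel does.

Our first lemma is the change of variables.

\begin{lemma}\label{polar}
Let $z\neq0$, and use an orthonormal basis with $e_3=z/|z|$. For $\theta\neq\pm e_3$ write
$\theta=(-\omega\cos\psi,\sin\psi)$, where $\omega\in S^1$ and $|\psi|<\pi/2$, and let
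$\rho=\sigma|z|\cos\psi$. Then
\begin{equation}\label{spherical}
\sigma P_\theta z=(\rho\,\omega\sin\psi,\ \rho\cos\psi).
\end{equation}
Moreover, if $G(\xi,\theta)$ is continuous and rapidly decreasing in $\xi$, then
\begin{equation}\label{jacobian}
\int_{S^2}\int_\R G(\sigma P_\theta z,\theta)\dd\sigma\dd\Omega
=\int_{\R^3}\sum_\pm G\left(\xi,\pm\Theta(\xi,\xi')\right)
\frac{\mathrm{d}\xi}{|z||\xi||\xi'|},
\end{equation}
where both integrals converge absolutely and
\[
\Theta(\xi,\eta)=\frac{(-\xi_3\eta,\ \xi'\cdot\eta)}{|\xi||\eta|},\qquad
\xi\in\R^3\setminus0,\quad\eta\in\R^2\setminus0 .
\]
\end{lemma}

\begin{proof}
We have $P_\theta e_3=e_3-\theta\sin\psi=\cos\psi\,(\omega\sin\psi,\cos\psi)$, which is
\eqref{spherical}. So $(\rho,\psi,\omega)$ are spherical coordinates for
$\xi=\sigma P_\theta z$, with a signed radius and a signed polar angle. Each $\xi$ with
$\xi'\neq0$ and $\xi_3\neq0$ is attained twice, at $(\psi,\omega)$ and $(-\psi,-\omega)$,
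that is at $\pm\theta$. Substituting \eqref{spherical} shows that
$\Theta(\xi,\xi')=\operatorname{sgn}(\psi)\,\theta$. Finally
$\mathrm{d}\Omega=\cos\psi\dd\psi\dd\omega$, and so
\[
|z|\dd\sigma\dd\Omega=\mathrm{d}\rho\dd\psi\dd\omega
=\frac{\mathrm{d}\xi}{\rho^2|\sin\psi|}=\frac{\mathrm{d}\xi}{|\xi||\xi'|}.
\]
The same identity shows that $|\xi|^{-1}|\xi'|^{-1}$ is locally integrable, which gives the
absolute convergence.
\end{proof}

The second lemma identifies the integrals which result.

\begin{lemma}\label{model}
Let $a(u,z,\xi,\eta)$ be smooth for $(u,z)$ in an open set, $\xi\in\R^3\setminus0$ and
$\eta\in\R^2\setminus0$, and positively homogeneous of degree $-1$ in each of $\xi$ and
$\eta$ separately. Then
\[
K=\int_{\R^3}e^{iu\cdot\xi}\,a(u,z,\xi,\xi')\dd\xi\ \in\ I^{-2,0}(\Lambda_0,\Lambda_1).
\]
\end{lemma}

\begin{proof}
We work on a compact set of $(u,z)$, on which $|u|\leq M$ say. The bounds below hold also
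for all derivatives in $(u,z)$. Let $\varphi\in C_0^\infty(\R)$ equal 1 on $[-1,1]$. Since
$|\xi|^{-1}|\xi'|^{-1}$ is locally integrable, replacing $a$ by $(1-\varphi(|\xi|))a$
changes $K$ by a smooth function, and we make this replacement.

Let $\check a=\int e^{it\cdot\eta}a\dd\eta$. As the Fourier transform of a homogeneous
function, $\check a$ is smooth for $t\neq0$ and homogeneous of degree $-1$ in $t$
\cite[Theorems 7.1.16 and 7.1.18]{Hor}. It is a symbol of order $-1$ in $\xi$. Fourier
inversion in $\eta$ gives
\begin{equation}\label{inversion}
K=(2\pi)^{-2}\int e^{i\left((u'-t)\cdot\xi'+u_3\xi_3\right)}\,\check a\dd\xi\dd t .
\end{equation}
(To justify this, insert the factor $\varphi(|t|/R)$. It mollifies $a$ in $\eta$ and
preserves the bound $|a|\lesssim|\xi|^{-1}|\eta|^{-1}$. After pairing with a test function,
we may let $R\to\infty$ by dominated convergence.)

For $|t|\geq2M$ we have $|u'-t|\geq|t|/2$, so each integration by parts in $\xi'$ gains a
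factor $|t|^{-1}(1+|\xi|)^{-1}$. Hence inserting $\varphi(|t|/2M)$ in \eqref{inversion}
changes $K$ by a smooth function.

This brings $K$ to the form \eqref{GUform}, except that $a$ is singular at $\eta=0$. Choose
$\kappa\in C_0^\infty(\R^2)$ with integral 1, and set
\[
b=\left(1-\varphi(|\eta|)\right)a+\kappa(\eta)\,e^{-it\cdot\eta}
\int_{\R^2}e^{it\cdot\zeta}\varphi(|\zeta|)\,a(u,z,\xi,\zeta)\dd\zeta ,
\]
so that $\int e^{it\cdot\eta}b\dd\eta=\check a$. By homogeneity, the first term satisfies
\eqref{symbol} with $p+1=l-1=-1$. The second term is smooth, since $|\zeta|^{-1}$ is locally
integrable in the plane. It is a symbol of order $-1$ in $\xi$ and has compact support in
$\eta$, so it satisfies the same estimates for bounded $t$. Thus, up to a smooth function,
$K$ is given by \eqref{GUform} with amplitude $(2\pi)^{-2}\varphi(|t|/2M)\,b$ and
$(p,l)=(-2,0)$, which completes the proof.
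\end{proof}

We can now prove the theorem of Webber and Holman. Let $\Delta$ be the diagonal of
$T^*X\setminus0$, and let
$\widetilde{\Delta}=\{(-x,-\xi;x,\xi):(x,\xi)\in T^*X\setminus0\}$. These are disjoint,
since $0\notin X$.

\begin{theorem}\label{main}
Let $\Sigma\subset C$ be the hypersurface $\{x\cdot\theta=0\}$.
\begin{enumerate}[(i)]
\item Both $\pi_L$ and $\pi_R$ have blowdown singularities of order 1 along $\Sigma$.
\item The images $\pi_L(\Sigma)$ and $\pi_R(\Sigma)$ are involutive and nonradial, and the
flowout of $\pi_R(\Sigma)$ is
\[
\Lambda=\{(x,\lambda x;y,\lambda y):x,y\in X,\ |x|=|y|<1,\ \lambda\neq0\}.
\]
\item For every $\chi\in C_0^\infty(Y)$ we have
$\Cyl^*\chi\,\Cyl\in I^{-2,0}(\Delta\cup\widetilde{\Delta},\Lambda)$. If $w$ is smooth on
all of $X\times S^2$ and $\alpha_2\leq1$, the same holds with $\chi=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Consider the polar coordinate map $(\mu,\omega)\mapsto\mu\omega$ from $\R\times S^1$ to
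$\R^2$. Its Jacobian is $\mu$, and on $\{\mu=0\}$ the kernel of its differential is tangent
to the circle. So it is a blowdown of order 1. Each projection is the product of this map
with an identity, as we now check from \eqref{proj}.

For $\pi_L$, take coordinates $(s,\theta,\sigma,\mu,\omega)$ on $C$, with
$s=|P_\theta x|^2$, $\omega=P_\theta x/\sqrt s$ and $\mu=2\sigma\sqrt s\,(x\cdot\theta)$.
Then $\pi_L=(s,\theta;\sigma,\mu\omega)$.

For $\pi_R$, apply \eqref{spherical} with $z=2x$, in a basis depending smoothly on $x$, and
put $(\mu,\tau)=(\rho\sin\psi,\rho\cos\psi)$. Then $(x,\mu,\omega,\tau)$ are coordinates on
$C$, with $\tau\neq0$, and $\pi_R=(x;\mu\omega,\tau)$. In both cases $\Sigma=\{\mu=0\}$.

(ii) Setting $\mu=0$ and writing $x=r\vartheta$ with $\vartheta\in S^2$, we see that each
image has the form
\[
\{(r,\vartheta;\hat r,\hat\vartheta):\hat\vartheta=0,\ \hat r\neq0\}\subset T^*(J\times S^2)
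\]
for an open interval $J$. (On the left, $(r,\vartheta)$ stands for $(s,\theta)$.) In local
coordinates on $S^2$ the defining functions $\hat\vartheta_1,\hat\vartheta_2$ are
independent and commute. Their Hamiltonian fields are
$\partial_{\vartheta_1},\partial_{\vartheta_2}$, whose span does not contain the radial
field $\hat r\partial_{\hat r}$. The flows fix $(r,\hat r)$ and carry $\vartheta$ over the
whole sphere. As $\pi_R(\Sigma)=\{(x,\lambda x):x\in X,\ |x|<1,\ \lambda\neq0\}$, its
flowout is $\Lambda$.

(iii) Choose $\chi_1\in C_0^\infty(Y)$ equal to 1 on the support of $\chi$. The weights
$w_1=\chi(|P_\theta x|^2,\theta)\,w$ and $w_2=\chi_1(|P_\theta x|^2,\theta)\,w$ are smooth on
$X\times S^2$, and $\Cyl^*\chi\,\Cyl=\Cyl_{w_1}^*\Cyl_{w_2}$. In the case $\chi=1$, take
$w_1=w_2=w$. In either case $\Cyl_{w_j}f$ is bounded, and its extension by zero has Fourier
transform $\int e^{-i\sigma|P_\theta x|^2}w_jf\dd x$ in $s$. By Plancherel's theorem, the
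kernel of the normal operator is
\begin{equation}\label{kernel}
K(x,y)=\frac{1}{2\pi}\int_{S^2}\int_\R e^{i(x-y)\cdot\sigma P_\theta(x+y)}\,
W(x,y,\theta)\dd\sigma\dd\Omega ,
\end{equation}
where $W=w_1(x,\theta)w_2(y,\theta)$, and the integrand is paired with a test function
first. We use only that $W$ is smooth, and we extend it smoothly to $\theta\in\R^3$.

Let $\Lambda_X$ be defined like $\Lambda$, but without the restriction $|x|<1$. It is the
canonical relation given by the conormal bundle of $\{|x|=|y|\}$. The open sets
$\{x\neq-y\}$ and $\{x\neq y\}$ cover $X\times X$. The reflection $y\mapsto-y$ exchanges
these sets, exchanges $\Delta$ and $\widetilde{\Delta}$, and preserves $\Lambda_X$ and the
form of \eqref{kernel}. So it suffices to work near a point with $x\neq-y$, where
$\widetilde{\Delta}$ is absent.

There $z=x+y\neq0$. Choose an orthonormal basis depending smoothly on $z$, with
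$e_3=z/|z|$, and let $u$ be the vector of components of $x-y$ in this basis. Then $(u,z)$
are local coordinates on $X\times X$, and $|x|^2-|y|^2=|z|u_3$. So $\{x=y\}=\{u=0\}$ and
$\{|x|=|y|\}=\{u_3=0\}$, and $(\Delta,\Lambda_X)$ becomes the model pair
$(\Lambda_0,\Lambda_1)$.

Pair \eqref{kernel} with a test function and integrate first in $u$. The result is a rapidly
decreasing function of $\xi=\sigma P_\theta z$, uniformly in $(z,\theta)$. Hence Fubini's
theorem and \eqref{jacobian} apply, and give
\begin{equation}\label{exact}
K=\int_{\R^3}e^{iu\cdot\xi}\,a(u,z,\xi,\xi')\dd\xi,\qquad
a(u,z,\xi,\eta)=\frac{\sum_\pm W\left(x,y,\pm\Theta(\xi,\eta)\right)}{2\pi|z||\xi||\eta|}.
\end{equation}
Now $\Theta$ is smooth and homogeneous of degree 0 in each of $\xi$ and $\eta$. So Lemma
\ref{model} applies, and $K\in I^{-2,0}(\Delta\cup\widetilde{\Delta},\Lambda_X)$.

If $\alpha_2\leq1$ then $\Lambda_X=\Lambda$. If $\alpha_2>1$, the part
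$\Lambda_X\setminus\Lambda$ misses the wavefront relation of $K$ and may be discarded.
Indeed, by the rule for wavefront sets of products \cite[Theorem 8.2.14]{Hor}, each point of
that relation has its first component in $\pi_R(C)$. A covector $2\sigma P_\theta x$ in
$\pi_R(C)$ is parallel to $x$ only if $x\cdot\theta=0$, and then $|x|=|P_\theta x|<1$. This
completes the proof.
\end{proof}

The proof is unchanged if $\Cyl$ and $\Cyl^*$ carry different weights. The conclusion passes
to $\mathcal{S}^*\chi\,\mathcal{S}$, since the radial diffeomorphism $x\mapsto v$ preserves
the sets $\{x=\pm y\}$ and $\{|x|=|y|\}$. We also obtain a closed formula.

\begin{corollary}
Let $w=1$ and $\alpha_2\leq1$. Then for $x\neq-y$ the kernel of $\Cyl^*\Cyl$ is
\eqref{weyl}, which is the kernel of the Weyl quantization of
$4\pi^2|\xi|^{-1}|x\times\xi|^{-1}$.
\end{corollary}

\begin{proof}
Put $W=1$ in \eqref{exact}, and note that $|z||\xi'|=|z\times\xi|$.
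\end{proof}

\section{The role of the cutoff}\label{cutoffsection}
Here we show that $\chi$ cannot be dropped when the weight blows up on the axis. Both
weights which appear in \cite{WH} satisfy $w\gtrsim|P_\theta x|^{-1/2}$, and the weight
$|\nabla_vh|^{-1}$ satisfies $w\gtrsim|P_\theta x|^{-1}$.

\begin{proposition}
If $w\gtrsim|P_\theta x|^{-1}$, then $\langle\Cyl_wf,\Cyl_wf\rangle=\infty$ for every nonzero
$f\geq0$ in $C_0^\infty(X)$. If $w_1,w_2\gtrsim|P_\theta x|^{-1/2}$, then
$\Cyl_{w_1}^*\Cyl_{w_2}$ belongs to no class $I^{p,l}(\Delta\cup\widetilde{\Delta},\Lambda)$.
\end{proposition}

\begin{proof}
In the first case \eqref{cyl} gives $\Cyl_wf\gtrsim s^{-1/2}$ for small $s$ and for $\theta$
in an open set, and $\int_0s^{-1}\dd s$ diverges.

For the second, fix $e\in S^2$ and disjoint compact intervals
$J_1,J_2\subset(\alpha_1,\alpha_2)$ of positive length. For small $\epsilon$, let
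$0\leq f_j\leq1$ be smooth, equal to 1 within distance $\epsilon$ of the segment $J_je$, and
zero beyond distance $2\epsilon$. By \eqref{cyl}, $\Cyl_{w_j}f_j\gtrsim\epsilon^{-1/2}$
whenever $\sqrt s<\epsilon/2$ and $|\theta-e|<\epsilon/(2\alpha_2)$. This set has measure
comparable to $\epsilon^4$, so
$\langle\Cyl_{w_1}f_1,\Cyl_{w_2}f_2\rangle\gtrsim\epsilon^3$. But a kernel in
$I^{p,l}(\Delta\cup\widetilde{\Delta},\Lambda)$ is smooth where $|x|\neq|y|$, and would give
the upper bound $\|f_1\|_{L^1}\|f_2\|_{L^1}\lesssim\epsilon^4$, up to a constant. This is a
contradiction as $\epsilon\to0$.
\end{proof}

\section{Conclusions and further work}
We have proved the theorem of Webber and Holman using spherical coordinates and Fourier
inversion, in place of a composition theorem for singular Fourier integral operators. The
proof gives the exact kernel \eqref{exact}, whose amplitude is singular precisely at the
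radial covectors responsible for the rotation artefact. It depends on the special form of
the phase, and does not recover Marhuenda's theorem for general canonical relations. It
would be of interest to use \eqref{exact} to design filters which equalize the symbol, and
to compare them with the filter proposed in \cite{WH}.

\end{document}
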